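\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\ip}[2]{\left<{#1},{#2}\right>}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\dd}{{\rm d}}
\newcommand{\dm}{{\rm d}\meas}
\newcommand{\R}{\mathbb R}
\newcommand{\bD}{{\bf\Delta}}
\newcommand{\heat}{\theta^{\rm heat}_{x_0}}
\newcommand{\vol}{\theta^{\rm vol}_{x_0}}

\title[Sharp boundary regularity of harmonic map heat flows]{Sharp boundary moduli of continuity for harmonic map heat flows from RCD spaces into $CAT(0)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

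\begin{document}

\begin{abstract}
We estimate the boundary behavior of harmonic map heat flows from an arbitrary bounded domain of an $RCD(K,N)$ space into a $CAT(0)$ space. For Lipschitz boundary data, the flow is log-Lipschitz up to the boundary whenever the complement of the domain has density at least $\frac12-\frac{a}{\ln(1/r)}$ at scale $r$ with $a<\frac12$. This fails for $a=\frac12$. The density is measured by the heat kernel. It can be measured by volume on non-collapsed spaces, but not on collapsed ones.
\end{abstract}

\maketitle

\section{Introduction}

Mayer \cite{May} and Jost \cite{Jost} constructed gradient flows of convex functionals on $CAT(0)$ spaces. For the energy of Korevaar and Schoen \cite{KS}, this gives a harmonic map heat flow with a singular target. When the source is an $RCD(K,N)$ space, Han, Zhang and Zhu \cite{HZZ} proved that the flow is locally Lipschitz. This paper asks how much of that regularity persists at the boundary.

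We fix some notation. Let $(X,d,\meas)$ be an $RCD(K,N)$ space, $1<N<\infty$, with heat kernel $p_t$. Let $\Omega\subset X$ be a bounded domain with $\meas(X\setminus\Omega)>0$, and put $D={\rm diam}(\Omega)$ and $\delta(x)=d(x,\partial\Omega)$. Let $(Y,d_Y)$ be a complete $CAT(0)$ space. For $\psi\in W^{1,2}(\Omega,Y)$ set
$$W^{1,2}_\psi=\{v\in W^{1,2}(\Omega,Y):\ d_Y(v,\psi)\in W^{1,2}_0(\Omega)\}.$$
The \emph{flow with data $(\psi,u_0)$} is the gradient flow of the energy $E$ on $W^{1,2}_\psi$, starting at a map $u_0$ in the $L^2$-closure of $W^{1,2}_\psi$. We do not assume that $u_0$ is bounded or has finite energy.

Liu, Zhang and Zhu \cite[Theorem 1.2]{LZZ} obtained four boundary results for bounded $u_0$. The flow is continuous under the Wiener criterion. It is H\"older continuous, with an unspecified exponent, under an exterior density condition. For Lipschitz $\psi$ it is in $C^{1-\epsilon}$ under an exterior ball condition. If in addition $\partial\Omega$ is perimetrically regular, it approaches $\psi$ non-tangentially at the Zygmund rate $\delta\ln(1/\delta)$. The corresponding results for harmonic maps are due to Zhang and Zhu \cite{ZZ24,ZZ25}. We show that the Zygmund estimate holds globally and needs neither exterior balls nor a perimeter bound, and we locate the density at which it breaks down.

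\begin{defn}\label{def}
For $x_0\in\partial\Omega$ and $r>0$ put $B_r=B_r(x_0)$, $\nu_{x_0,r}=p_{r^2}(x_0,\cdot)\meas$, and
$$\kappa_{x_0}(r)=\frac{{\rm cap}(B_r\setminus\Omega,B_{2r})}{{\rm cap}(B_r,B_{2r})},\quad \heat(r)=\nu_{x_0,r}(X\setminus\Omega),\quad \vol(r)=\frac{\meas(B_r\setminus\Omega)}{\meas(B_r)}.$$

(1) The \emph{Wiener criterion} holds at $x_0$ if $\int_0\kappa_{x_0}(r)\,\dd r/r=\infty$.

(2) The \emph{exterior ball condition} holds if, for some $R>0$, every $x_0\in\partial\Omega$ is at distance $R$ from a point $y_0$ with $B_R(y_0)\cap\Omega=\emptyset$.

(3) Let $0<R_0\ls D$, and let $\theta:(0,R_0)\to(0,\frac12]$ be non-increasing with $\inf\theta>0$. We say that $\Omega$ has \emph{exterior density at least $\theta$} if one of the following holds:
\begin{itemize}
\item[(H)] $\heat(r)\gs\theta(r)$ for all $x_0\in\partial\Omega$ and $r<R_0$;
\item[(V)] $X$ is non-collapsed ($\meas=\mathcal H^N$), and $\vol(r)\gs\theta(r)$ for all $x_0\in\partial\Omega$ and $r<R_0$.
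\end{itemize}
\end{defn}

Let $\gamma$ be the standard Gaussian measure on $\R$, with distribution function $\Phi$. For $\theta\in(0,1)$ define
$$\Lambda(\theta)=\inf\Big\{\frac{\int (g')^2\dd\gamma}{\int g^2\dd\gamma}:\ 0\not\equiv g\in Lip(\R),\ \ g=0\text{ on }(-\infty,\Phi^{-1}(\theta)]\Big\}.$$
This function is smooth and increasing, and $\Lambda(\frac12)=1$. Moreover $\Lambda(\theta)\gs2\theta$ for $\theta\ls\frac12$ by \cite{FH}, although we will not use this bound.

We say that a flow $u$ \emph{has modulus $\mu$} if for every $t_0>0$ there is $C$ with
$$d_Y(u(x,t),u(y,t'))\ls C\big(\mu(d(x,y))+|t-t'|\big)\qquad\forall\,x,y\in\overline\Omega,\ \ t,t'\gs t_0,$$
where $u=\psi$ on $\partial\Omega$, and ${\rm Lip}_x u(x,t)\ls C\mu(\delta(x))/\delta(x)$ for $x\in\Omega$, $t\gs t_0$. A map $v\in W^{1,2}_\psi$ has \emph{tension at most $G$} if
\begin{equation}\label{tension}
E[v]\ls E[w]+G\int_\Omega d_Y(v,w)\dm\qquad\forall\,w\in W^{1,2}_\psi.
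\end{equation}
Finally, $\ell(r)=2+\ln(D/r)$.

\begin{theorem}\label{main}
Let $\psi\in W^{1,2}(\Omega,Y)$ satisfy $d_Y(\psi(x),\psi(y))\ls\omega(d(x,y))$ on $\overline\Omega$, where $\omega$ is continuous and non-decreasing with $\omega(0)=0$. Let $u$ be the flow with data $(\psi,u_0)$.
\begin{itemize}
\item[(1)] If the Wiener criterion holds at $x_0$, then $u(x,t)\to\psi(x_0)$ as $x\to x_0$, uniformly for $t\gs t_0>0$.
\item[(2)] If $\Omega$ has exterior density at least $c_0\in(0,\frac12]$ and $\psi\in C^\alpha$, $0<\alpha\ls1$, then $u$ has modulus $r^{\min\{\alpha,\Lambda(c_0)\}}$ when $\alpha\neq\Lambda(c_0)$, and $r^\alpha\ell(r)$ when $\alpha=\Lambda(c_0)$.
\item[(3)] Suppose that $\Omega$ satisfies the exterior ball condition or, more generally, has exterior density at least $\frac12-\epsilon(r)$ with $\int_0\epsilon(r)\,\dd r/r<\infty$. Then $u$ has modulus
$$r+r\int_r^D\frac{\omega(s)}{s^2}\dd s.$$
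Thus $C^\alpha$ data ($\alpha<1$) give $r^\alpha$, and Lipschitz data give $r\ell(r)$. If $\psi$ is Lipschitz and has bounded tension, then $u$ has modulus $r$.
\item[(4)] If $\Omega$ has exterior density at least $\frac12-\frac a{\ln(1/r)}$, $a>0$, and $\psi$ is Lipschitz, then $u$ has modulus
$$\mu_a(r)=\begin{cases}r\,\ell(r),&a<\frac12,\\ r\,\ell(r)\ln\ell(r),&a=\frac12,\\ r\,\ell(r)^{2a},&a>\frac12.\end{cases}$$
\end{itemize}
\end{theorem}

All four statements come from one estimate that assumes nothing about $\partial\Omega$. Define the \emph{boundary exponent} and the \emph{decay factor} by
$$\lambda_{x_0}(r)=\min\Big\{1,\ \inf_{0\not\equiv f\in Lip_0(\Omega)}\frac{2r^2\int|\nabla f|^2\dd\nu_{x_0,r}}{\int f^2\dd\nu_{x_0,r}}\Big\},\qquad \Gamma_{x_0}(r,s)=\exp\Big(-\int_r^s\lambda_{x_0}(\rho)\frac{\dd\rho}\rho\Big)$$
for $r\ls s$, and set $\Gamma_{x_0}(r,s)=1$ for $r>s$.

\begin{theorem}\label{general}
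Let $\psi,\omega,u$ be as in Theorem \ref{main}. Put $A=\omega(D)+(\fint_\Omega d_Y^2(u_0,\psi)\dm)^{1/2}$ and
$$\omega^*_{x_0}(r)=A\,\Gamma_{x_0}(r,D)+\int_0^D\Gamma_{x_0}(r,s)\,\dd\omega(s),\qquad\omega^*=\sup_{x_0\in\partial\Omega}\omega^*_{x_0}.$$
For $t_0>0$ there is $C=C(K,N,D,t_0)$ such that, for all $t,t'\gs t_0$, $x,y\in\Omega$ and $x_0\in\partial\Omega$,
\begin{align}
d_Y(u(x,t),\psi(x_0))&\ls C\,\omega^*_{x_0}(d(x,x_0)),\label{g1}\\
d_Y(u(x,t),u(x,t'))&\ls CA\,\Gamma_{x_0}(d(x,x_0),D)\,|t-t'|,\label{g2}\\
d_Y(u(x,t),u(y,t))&\ls C\,\omega^*(d(x,y)),\qquad {\rm Lip}_x u(x,t)\ls C\,\frac{\omega^*(\delta(x))}{\delta(x)}.\label{g3}
\end{align}
\end{theorem}

Harmonic maps are stationary flows, so both theorems apply to them. In particular, part (3) removes the perimeter hypothesis from \cite[Theorem 1.8]{ZZ25}. Real-valued harmonic functions already show that the results are sharp.

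\begin{theorem}\label{sharp}
In each of the following cases there is a bounded domain, with the stated property, carrying a harmonic function $h$ with Lipschitz boundary data.
\begin{itemize}
\item[(1)] Given $a>0$: $\Omega\subset\R^2$ has exterior density at least $\frac12-\frac a{\ln(1/r)}$, and $h(x)-h(x_0)\gs c\,\mu_a(|x-x_0|)$, $c>0$, along the inner normal near some $x_0\in\partial\Omega$.
\item[(2)] Given $c_0<\frac12$ and $\beta>\Lambda(c_0)$: $\Omega\subset\R^n$, for some $n$, has exterior density at least $c_0$, and $h\notin C^\beta(\overline\Omega)$.
\item[(3)] Given $\beta>0$: $\Omega$ lies in a collapsed $RCD(0,N)$ space, for some $N$, $\vol(r)\gs\frac12$ for all $x_0\in\partial\Omega$ and $r>0$, and $h\notin C^\beta(\overline\Omega)$.
\end{itemize}
\end{theorem}

In the Euclidean setting, the logarithmic gradient bound for harmonic functions goes back to Hardy and Littlewood; see \cite{HS} for $C^2$ domains. Precise rates for regular planar domains follow from Warschawski's theory \cite{War}. For non-Dini $C^1$ domains see Torres-Latorre \cite{TL}. Bounding decay by an integral of eigenvalues is Carleman's method. The function $\Lambda$ appears in Friedland and Hayman \cite{FH}, and the Gaussian form of the method is that of Caffarelli's parabolic monotonicity formula and of Beckner, Kenig and Pipher (see \cite[Chapter 12]{CS}). We run this method on $RCD$ spaces by means of the Bakry--Ledoux isoperimetric inequality \cite{BL}, and turn the resulting decay into barriers.

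\begin{remark}
(1) By Theorem \ref{sharp}(3), non-collapsing cannot be dropped from (V). On every $RCD(K,N)$ space, however, \eqref{gauss} gives $\heat\gs c(K,N,D)\,\vol$. So Theorem \ref{main}(2) contains the H\"older result of \cite{LZZ}.

(2) The exponent $\Lambda(c_0)$ is the best one that is independent of the dimension. We do not determine the best exponent for fixed $N$ and $c_0<\frac12$.

(3) The condition for Lipschitz regularity in Theorem \ref{main}(3) is also necessary, up to changing $\psi$ inside $\Omega$. Indeed, $u(\cdot,t)$ always has bounded tension (Section \ref{s6}).
\end{remark}

Section \ref{s2} collects the known results that we use. Section \ref{s3} treats the decay of the Dirichlet heat flow and constructs barriers. Lower bounds for $\lambda_{x_0}$ are proved in Section \ref{s4}, and a comparison principle for maps in Section \ref{s5}. Section \ref{s6} proves Theorems \ref{main} and \ref{general}, and Section \ref{s7} proves Theorem \ref{sharp}.

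\section{Preliminaries and notations}\label{s2}

We may assume $K<0$. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $K,N,D$.

\subsection{Calculus on $RCD(K,N)$ spaces}
The space $X$ is proper and geodesic, and satisfies the Bishop--Gromov and local Poincar\'e inequalities. For Lipschitz $f$, the weak gradient $|\nabla f|$ equals the pointwise Lipschitz constant ${\rm Lip}f$ a.e.\ \cite{Che}. We write $Lip_0(\Omega)$ for the Lipschitz functions with compact support in $\Omega$, and extend functions in $W^{1,2}_0(\Omega)$ by zero. For $d_y=d(y,\cdot)$, the measure-valued Laplacian satisfies \cite{Gig}
\begin{equation}\label{lap}
\bD d_y^2\ls(2N+Cd_y)\meas\ \text{ on }X,\qquad \bD d_y\ls\Big(\frac{N-1}{d_y}+C\Big)\meas\ \text{ on }X\setminus\{y\}.
\end{equation}
Let $H_t$ be the heat semigroup of $X$, and $H^\Omega_t=e^{t\Delta_\Omega}$ the Dirichlet semigroup. Then $0\ls H_t^\Omega f\ls H_tf$ for $f\gs0$, and $\|H^\Omega_t\|_{L^2\to L^2}$ decays exponentially. By \cite{JLZ}, for $0<\eta\ls1$ and $t\ls D^2$,
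\begin{equation}\label{gauss}
\frac{C_\eta^{-1}}{\meas(B_{\sqrt t}(x))}e^{-\frac{d^2(x,y)}{(4-\eta)t}}\ls p_t(x,y)\ls\frac{C_\eta}{\meas(B_{\sqrt t}(x))}e^{-\frac{d^2(x,y)}{(4+\eta)t}}.
\end{equation}
The upper bound also holds for $\sqrt t\,|\nabla p_t|$ and $t|\partial_tp_t|$. These bounds justify integration by parts against the heat kernel. In particular, if $V$ is bounded and Lipschitz on $X\times[s,T]$ and $\partial_tV\ls\bD V$, then differentiating $\int V(\cdot,t)p_{T-t}(x,\cdot)\dm$ gives
\begin{equation}\label{max}
V(\cdot,T)\ls H_{T-s}V(\cdot,s).
\end{equation}
Put $\sigma(t)^2=(e^{2|K|t}-1)/|K|$ and $I=\Phi'\circ\Phi^{-1}$. For $f\in L^2(X)$ with $0\ls f\ls1$, \cite[Proposition 3.1]{DM} gives
\begin{equation}\label{reverse}
|\nabla H_tf|^2\ls\frac{\sigma'(t)}{\sigma(t)}\,I(H_tf)^2 .
\end{equation}
We also use the Bakry--\'Emery inequality $H_tf^2-(H_tf)^2\ls\sigma(t)^2H_t|\nabla f|^2$.

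\subsection{Sobolev maps and the flow}
The following facts are from Gigli and Tyulenev \cite{GT}. Let $U$ be bounded and open. A map $v\in L^2(U,Y)$ is in $W^{1,2}(U,Y)$ if and only if the functions $e_r[v](x)=r^{-2}\fint_{B_r(x)}d_Y^2(v(x),v(y))\dm(y)$ satisfy $\sup_{U'\Subset U}\limsup_{r\to0}\int_{U'}e_r[v]<\infty$. In that case $e_r[v]$ converges a.e.\ and in $L^1_{\rm loc}$ to a density $e_v$. We normalize $E[v]=\frac{n+2}2\int e_v\dm$, where $n$ is the essential dimension, so that $E[f]=\frac12\int|\nabla f|^2$ for real $f$. The distance between two Sobolev maps is in $W^{1,2}(U)$. A function in $W^{1,2}(U)$ dominated by one in $W_0^{1,2}(U)$ belongs to $W_0^{1,2}(U)$. Extended by $+\infty$ outside $W^{1,2}_\psi$, the energy is convex and lower semicontinuous on the $CAT(0)$ space $L^2(\Omega,Y)$. It has a unique minimizer $h$, the harmonic map with data $\psi$.

Let $J^\psi_\tau w$ be the minimizer of $E+\frac1{2\tau}d^2_{L^2}(\cdot,w)$ on $W^{1,2}_\psi$. The flow is the $L^2$-limit $u(t)=\lim_k(J^\psi_{t/k})^ku_0$. It is a semigroup and fixes $h$. By \cite[Theorems 2.4.15 and 4.0.4]{AGS}, for $t,\varepsilon>0$ and $w\in W^{1,2}_\psi$,
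\begin{gather}
E[u(t+\varepsilon)]\ls E[w]+\frac{d^2_{L^2}(u(t),w)-d^2_{L^2}(u(t+\varepsilon),w)}{2\varepsilon},\label{evi}\\
d_{L^2}(u(t+\varepsilon),u(t))\ls\frac\varepsilon t\,d_{L^2}(u_0,h).\label{speed}
\end{gather}
The flows in \cite{LZZ} carry the extra constraint $E\ls E[\psi]$. It is inactive, because $J^\psi_\tau$ does not increase energy.

For interior estimates we use the following result of Han and Wang.

\begin{lemma}[{\cite[Theorem 1.2]{HW}}]\label{hw}
Let $v\in W^{1,2}(\Omega,Y)$ be bounded, $B_{8R}(o)\Subset\Omega$ and $X\setminus B_{16R}(o)\ne\emptyset$. For a ball $B$ let $\mathcal G(B)=E[v|_B]-E[h_B]$, where $h_B$ is the harmonic map on $B$ with data $v|_B$. If
$$\mathcal P:=\sup_{x\in B_R(o)}\sum_{j\gs0}\Big(\frac{\mathcal G(B_{2^{-j}R}(x))}{\meas(B_{2^{-j}R}(x))}\Big)^{1/2}<\infty,$$
then $v$ has a representative on $B_{R/2}(o)$ with Lipschitz constant at most $C(N,|K|R^2)\big(R^{-1}{\rm osc}_{B_{2R}(o)}v+\mathcal P\big)$.
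\end{lemma}

\section{Boundary decay and barriers}\label{s3}

In this section $x_0\in\partial\Omega$ is fixed and omitted from the notation, and $r=d(x,x_0)$. Since $0\ls\lambda\ls1$, the functions $r\mapsto\Gamma(r,s)$, $r\mapsto r/\Gamma(r,s)$ and $s\mapsto s\Gamma(r,s)$ are non-decreasing, and $\Gamma(r,s)\gs\min\{1,r/s\}$.

\begin{lemma}\label{decay}
If $f\in L^2(\Omega)$, $x\in\Omega$ and $r^2\ls T\ls D^2$, then
$$|H^\Omega_Tf(x)|\ls C\,\Gamma(r,\sqrt T)\,\big(H_Tf^2(x_0)\big)^{1/2}.$$
\end{lemma}

\begin{proof}
Put $v=H^\Omega_{T-t}f$, $p=p_t(x_0,\cdot)$ and $\mathcal I(t)=\int v^2p\,\dm$. For $0<t<T$ the function $v$ is bounded, $vp\in W^{1,2}_0(\Omega)$ and $v^2\in W^{1,2}(X)$. Hence
$$\mathcal I'(t)=\int\big(2\ip{\nabla v}{\nabla(vp)}-\ip{\nabla v^2}{\nabla p}\big)\dm=2\int|\nabla v|^2p\,\dm\gs\frac{\lambda(\sqrt t)}t\mathcal I(t).$$
Integration gives $\mathcal I(r^2)\ls\Gamma(r,\sqrt T)^2\mathcal I(T)$. By the semigroup property and Cauchy--Schwarz,
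$$|H_T^\Omega f(x)|^2\ls\Big(\int p_{r^2}(x,\cdot)\,|H^\Omega_{T-r^2}f|\,\dm\Big)^2\ls\mathcal I(r^2)\int\frac{p_{r^2}(x,y)^2}{p_{r^2}(x_0,y)}\dm(y).$$
The last integral is at most $C$ by \eqref{gauss} with $\eta=1$ and Bishop--Gromov, because $\frac25>\frac13$.
\end{proof}

\begin{corollary}
For $x\in\Omega$, $0<s\ls D$ and $t_0>0$,
\begin{align}
H^\Omega_t1(x)&\ls C\,\Gamma(r,s)\max\{1,s/\sqrt t\}&&(t>0),\label{surv}\\
|H^\Omega_tf(x)|&\ls C_{t_0}\Gamma(r,D)\Big(\fint_\Omega f^2\dm\Big)^{1/2}&&(t\gs t_0).\label{smooth}
\end{align}
\end{corollary}

\begin{proof}
For $t\ls s^2$ we have $H^\Omega_t1\ls C\Gamma(r,\sqrt t)\ls C\Gamma(r,s)s/\sqrt t$; the first inequality is trivial if $t<r^2$. For larger $t$, use that $H_t^\Omega1$ decreases in $t$.

For \eqref{smooth} let $T=\min\{t_0,D^2\}$, so that $p_T\ls C_{t_0}/\meas(\Omega)$ on $\overline\Omega\times\Omega$. This suffices if $r>\sqrt T$. Otherwise apply Lemma \ref{decay} to $H^\Omega_{t-T}f$.
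\end{proof}

\begin{lemma}\label{barrier}
For $0<s\ls D$ there is $W_s\in W^{1,2}(\Omega)$ with $0\ls W_s\ls1$ and $\bD W_s\ls0$ on $\Omega$, such that $W_s=1$ on $\Omega\setminus B_s(x_0)$ and $W_s(x)\ls C\Gamma(r,s)$.
\end{lemma}

\begin{proof}
Let $w=(1-s^2\Delta_\Omega)^{-1}1=s^{-2}\int_0^\infty e^{-t/s^2}H^\Omega_t1\,\dd t$. Then $0\ls w\ls C\Gamma(r,s)$ by \eqref{surv}. By \eqref{lap}, $\bD d_{x_0}^2\ls C_1$ on $\Omega$. Set
$$f=s^{-2}d_{x_0}^2+(C_1+1)w,\qquad W_s=\min\{1,f\}.$$
Then $s^2\bD f\ls(C_1+1)w-1\ls f-1$. Test this with $\phi\,\zeta(f)$, where $0\ls\phi\in Lip_0(\Omega)$ and $\zeta(f)=\min\{1,(1-f)_+/\varepsilon\}$. As $\zeta'\ls0$, we get $\int\zeta(f)\ip{\nabla f}{\nabla\phi}\dm\gs0$. Letting $\varepsilon\to0$ gives $\bD W_s\ls0$. The other properties follow from $\Gamma(r,s)\gs\min\{1,r/s\}$.
\end{proof}

\section{Lower bounds for the boundary exponent}\label{s4}

\subsection{A Gaussian Faber--Krahn inequality}
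The next inequality is due to Bakry and Ledoux \cite{BL} in the smooth case; see \cite{AM} for $RCD$ probability spaces. We include a proof that covers infinite measure. Write $S_\rho=\{d(\cdot,S)\ls\rho\}$.

\begin{lemma}\label{iso}
For $t,\rho>0$ and closed $S\subset X$, we have $H_t\chi_{S_\rho}\gs\Phi\big(\Phi^{-1}(H_t\chi_S)+\rho/\sigma(t)\big)$.
\end{lemma}

\begin{proof}
By exhaustion we may assume that $S$ is compact. Put $U=\varepsilon+(1-2\varepsilon)H_t\chi_S$, $g=\Phi^{-1}(U)$ and $b(t)=\rho/\sigma(t)$. By \eqref{reverse} and the concavity of $I$, we have $|\nabla g|^2\ls\sigma'/\sigma$. The heat equation for $U$ reads $\partial_tg-\Delta g+g|\nabla g|^2=0$. So $V=\Phi(g+b)$ satisfies
$$(\partial_t-\Delta)V=\Phi'(g+b)\,(b'+b|\nabla g|^2)\ls0.$$
Apply \eqref{max} and let $\varepsilon\to0$. Then $V_0=\Phi(\Phi^{-1}(H_t\chi_S)+b)$ satisfies $V_0(\cdot,t)\ls H_{t-s}V_0(\cdot,s)$ for $0<s<t$.

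If $d(x,S)>\rho'>\rho$, then \eqref{gauss} with small $\eta$ gives $\Phi^{-1}(H_s\chi_S(x))\ls-\rho'/\sqrt{2s}$ for small $s$. As $\sigma(s)\gs\sqrt{2s}$, it follows that $V_0(x,s)\to0$ as $s\to0$. Fatou's lemma completes the proof.
\end{proof}

\begin{proposition}\label{fk}
If $0<\theta\ls\min\{\frac12,\heat(r)\}$, then $\lambda_{x_0}(r)\gs e^{-2|K|r^2}\Lambda(\theta)$.
\end{proposition}

\begin{proof}
We use Gaussian rearrangement, following Ehrhard \cite{Ehr}. Write $\nu=\nu_{x_0,r}$ and $\sigma=\sigma(r^2)$. Let $0\ls f\in Lip_0(\Omega)$ have Lipschitz constant $L$, and set $f^*(z)=\inf\{a:\nu(f\ls a)\gs\Phi(z)\}$. The function $f^*$ is non-decreasing and vanishes on $(-\infty,\Phi^{-1}(\theta)]$. Its law under $\gamma$ is that of $f$ under $\nu$.

Let $f_\varepsilon(x)=\inf_y\{f(y)+d^2(x,y)/2\varepsilon\}$. By Lemma \ref{iso}, for $b>0$ the $\sigma b$-neighborhood of $\{f\ls f^*(z-b)\}$ has $\nu$-measure at least $\Phi(z)$. Therefore
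$$f^*(z)\ls f^*(z-b)+L\sigma b,\qquad (f_\varepsilon)^*(z)\ls f^*(z-b)+\frac{\sigma^2b^2}{2\varepsilon}.$$
The first inequality shows that $f^*$ is Lipschitz. In the second, take $b=\varepsilon (f^*)'(z)/\sigma^2$. This gives
$$\liminf_{\varepsilon\to0}\frac{f^*-(f_\varepsilon)^*}\varepsilon\gs\frac{((f^*)')^2}{2\sigma^2}\quad\text{a.e.}$$
On the other hand, $0\ls(f-f_\varepsilon)/\varepsilon\ls L^2/2$ and $\limsup_{\varepsilon\to0}(f-f_\varepsilon)/\varepsilon\ls\frac12({\rm Lip}f)^2$. The two difference quotients have equal integrals, so Fatou's lemma gives
$$\sigma^2\int|\nabla f|^2\dd\nu\gs\int((f^*)')^2\dd\gamma\gs\Lambda(\theta)\int f^2\dd\nu.$$
It remains to note that $\sigma^2\ls2r^2e^{2|K|r^2}$ and $\Lambda(\theta)\ls1$.
\end{proof}

The ground state for $\Lambda(\frac12)=1$ is $g(z)=z_+$. Hadamard's variation formula gives $\Lambda'(\frac12)=g'(0+)^2/\int g^2\dd\gamma=2$. Hence, with an absolute constant $C$,
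\begin{equation}\label{slope}
\Lambda(\tfrac12-\epsilon)\gs1-2\epsilon-C\epsilon^2\qquad(0\ls\epsilon<\tfrac12).
\end{equation}

\subsection{Exterior balls and volume density}

\begin{lemma}\label{ball}
The exterior ball condition implies $\heat(r)\gs\frac12-C_1r$ for all $x_0\in\partial\Omega$ and $r^2\ls R/2C_1$, where $C_1=C_1(K,N,R)$.
\end{lemma}

\begin{proof}
Take a convex $C^2$ function $\chi$ that is constant on $[0,R/4]$ and is the identity on $[R/2,\infty)$. Put $\varrho=\chi(d_{y_0})$. By \eqref{lap}, $\bD\varrho\ls C_1$ on $X$. Also $|\nabla\varrho|\ls1$, with equality a.e.\ on $\{\varrho>R/2\}$. Let $g=(R-\varrho-C_1t)/\sqrt{2t}$. For $C_1t\ls R/2$ we have $g\gs0$ on $\{\varrho\ls R/2\}$, so
$$(\partial_t-\bD)\Phi(g)=\Phi'(g)\Big(\frac{\bD\varrho-C_1}{\sqrt{2t}}-\frac g{2t}(1-|\nabla\varrho|^2)\Big)\ls0.$$
As $t\to0$, $\Phi(g)\to0$ on $\Omega$. Thus \eqref{max} gives $\heat(r)\gs\Phi(-C_1r/\sqrt2)$.
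\end{proof}

\begin{lemma}\label{nc}
Under {\rm(V)}, for each $x_0\in\partial\Omega$ there is $\eta\gs0$ such that $\heat\gs\theta-\eta$ on $(0,R_0)$ and $\int_0^{R_0}\eta(r)\,\dd r/r\ls C(K,N,D,\meas(\Omega))$.
\end{lemma}

\begin{proof}
Write $d=d_{x_0}$, $G_t=t^{-N/2}e^{-d^2/4t}$, $Z(t)=\int G_t\dm$ and $\mu_t=G_t\meas/Z(t)$. Since $X$ is non-collapsed, $\meas(B_\rho(x_0))\ls C\rho^Ne^{C\rho}$ for all $\rho$ \cite{DG}. By Bishop--Gromov, $\meas(B_\rho(x_0))\gs c\rho^N$ for $\rho\ls D$. So $c\ls Z(t)\ls C$ and $\int d\,G_t\dm\ls C\sqrt t$ for $t\ls2D^2$.

We first compare $\mu_t$ with the heat kernel. Consider the signed measure
$$\beta_t=(\bD-\partial_t)G_t=\frac{G_t}{4t}\,(2N\meas-\bD d^2).$$
By \eqref{lap} its negative part has mass at most $Ct^{-1/2}$. Testing with cut-off functions gives $\beta_t(X)=-Z'(t)$. Hence $|\beta_t|(X)\ls-Z'(t)+Ct^{-1/2}$, and
\begin{equation}\label{beta}
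\int_0^{2D^2}|\beta_t|(X)\,\dd t\ls C.
\end{equation}
For $0<s<t\ls D^2$ let $f_s=H_{t-s}\chi_\Omega$. By \eqref{reverse}, $|f_s-f_s(x_0)|\ls Cd/\sqrt{t-s}$. Moreover
$$\frac{\dd}{\dd s}\int f_s\dd\mu_s=-\frac1{Z(s)}\Big(\int f_s\dd\beta_s-\beta_s(X)\int f_s\dd\mu_s\Big),$$
and the right side is unchanged when a constant is subtracted from $f_s$. Since $(d+\sqrt s)G_s\ls C\sqrt s\,G_{2s}$, it is bounded in absolute value by $C\sqrt{s/(t-s)}\,|\beta_{2s}|(X)$. Integrating in $s$ gives
$$|\mu_t(\Omega)-H_t\chi_\Omega(x_0)|\ls\eta_1(t):=C\int_0^t\sqrt{\frac s{t-s}}\,|\beta_{2s}|(X)\,\dd s.$$
Because $\int_s^\infty\frac{\dd t}{t\sqrt{t-s}}=\pi/\sqrt s$, \eqref{beta} implies $\int_0^{D^2}\eta_1(t)\,\dd t/t\ls C$.

Next, the layer-cake formula gives $\mu_{r^2}(X\setminus\Omega)=\int_0^\infty\vol(br)k_r(b)\,\dd b$. Here $k_r(b)$ is the probability density proportional to $be^{-b^2/4}\meas(B_{br}(x_0))$, and $k_r(b)\ls Ce^{-b^2/8}$. Extend $\theta$ by zero to $[R_0,\infty)$. By monotonicity,
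$$\mu_{r^2}(X\setminus\Omega)\gs\theta(r)-\eta_2(r),\qquad\eta_2(r)=C\int_1^\infty(\theta(r)-\theta(br))e^{-b^2/8}\dd b.$$
Since $\int_0^\infty(\theta(r)-\theta(br))\,\dd r/r\ls\frac12\ln b$, the function $\eta(r)=\eta_1(r^2)+\eta_2(r)$ has the required properties.
\end{proof}

\begin{corollary}\label{gamma}
Let $\Omega$ have exterior density at least $\theta$, and extend $\theta$ to $[R_0,D]$ by its infimum. There is $C$, independent of $x_0\in\partial\Omega$, such that
$$\Gamma_{x_0}(r,s)\ls C\exp\Big(-\int_r^s\Lambda(\theta(\rho))\frac{\dd\rho}\rho\Big)\qquad(0<r\ls s\ls D).$$
\end{corollary}

\begin{proof}
Let $\eta$ be as in Lemma \ref{nc}, with $\eta=0$ under (H), and let $c_0=\inf\theta$. We claim that $\lambda_{x_0}(r)\gs\Lambda(\theta(r))-C(\eta(r)+r^2)$ for $r<R_0$. If $\eta(r)\ls c_0/2$, this follows from Proposition \ref{fk}, as $\Lambda$ is Lipschitz on $[c_0/2,\frac12]$. Otherwise it is trivial for $C\gs2/c_0$. Now integrate; the scales in $[R_0,D]$ contribute a bounded factor.
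\end{proof}

\subsection{Capacity}

\begin{lemma}\label{cap}
For $r<D/100$, $\lambda_{x_0}(r)\gs c\,\kappa_{x_0}(r)$.
\end{lemma}

\begin{proof}
Let $f\in Lip_0(\Omega)$ and $\nu=\nu_{x_0,r}$. By \eqref{gauss}, $\nu$ is comparable to $\meas/\meas(B_r)$ on $B_{Cr}$. Maz'ya's inequality \cite[Theorem 6.21]{BB} states that $\fint_{B_{2r}}f^2\ls C\,{\rm cap}(B_r\setminus\Omega,B_{2r})^{-1}\int_{B_{Cr}}|\nabla f|^2$. Together with ${\rm cap}(B_r,B_{2r})\gs c\,\meas(B_r)/r^2$, it gives
$$\kappa_{x_0}(r)\int_{B_r}f^2\dd\nu\ls Cr^2\int|\nabla f|^2\dd\nu.$$
Since $\nu(B_r)\gs c$, we have $\int f^2\dd\nu\ls C\,{\rm Var}_\nu f+C\int_{B_r}f^2\dd\nu$. Finally, ${\rm Var}_\nu f\ls Cr^2\int|\nabla f|^2\dd\nu$.
\end{proof}

\section{A comparison principle for harmonic map heat flows}\label{s5}

Inequalities of the following kind go back to \cite[Section 2.4]{KS}; see also Sturm \cite{Stu} and the two-flow inequality of \cite{HZZ}. We need a version for unbounded maps and Sobolev test functions.

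Let $P,Q,P',Q'\in Y$, $g=d_Y(P,Q)$, $g'=d_Y(P',Q')$, $0\ls b\ls g/2$ and $0\ls b'\ls g'/2$. Move $P$ and $Q$ towards each other, each by the distance $b$, to $\tilde P$ and $\tilde Q$. Move $P'$ and $Q'$ likewise by $b'$. Then
\begin{equation}\label{quad}
\begin{split}
d_Y^2(\tilde P,\tilde P')+d_Y^2(\tilde Q,\tilde Q')\ls{}&d_Y^2(P,P')+d_Y^2(Q,Q')\\&+\tfrac12\big((g-2b)-(g'-2b')\big)^2-\tfrac12(g-g')^2.
\end{split}
\end{equation}
Indeed, Reshetnyak's theorem \cite[Theorem 2.1.2]{KS} reduces this to $Y=\R^2$. There write $Q-P=ge$ and $Q'-P'=g'e'$ with unit vectors $e,e'$, and let $M,M'$ be the midpoints. Then
$$|P-P'|^2+|Q-Q'|^2=2|M-M'|^2+\tfrac12(g-g')^2+\tfrac12gg'|e-e'|^2.$$
The motion fixes $M,M',e,e'$ and does not increase $gg'$, which proves \eqref{quad}.

\begin{lemma}\label{pull}
Let $v_1,v_2\in W^{1,2}(U,Y)$, $g=d_Y(v_1,v_2)$, and $\phi\in W^{1,2}_0(U)$ with $0\ls\phi\ls g/2$. Move $v_1(x)$ and $v_2(x)$ towards each other by $\phi(x)$. The resulting maps satisfy $\tilde v_i\in W^{1,2}_{v_i}$ and
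$$E[\tilde v_1]+E[\tilde v_2]\ls E[v_1]+E[v_2]-\int\ip{\nabla g}{\nabla\phi}\dm+\int|\nabla\phi|^2\dm.$$
\end{lemma}

\begin{proof}
Apply \eqref{quad} to the values at $x$ and $y$, and average over $y\in B_r(x)$. This gives
$$e_r[\tilde v_1]+e_r[\tilde v_2]\ls e_r[v_1]+e_r[v_2]+\tfrac12e_r[g-2\phi]-\tfrac12e_r[g].$$
So the $\tilde v_i$ are Sobolev maps, and the inequality follows as $r\to0$. Also $d_Y(\tilde v_i,v_i)=\phi\in W_0^{1,2}(U)$.
\end{proof}

\begin{lemma}\label{resolvent}
Let $v_i=J_\tau^{\psi_i}w_i$, $i=1,2$. Suppose that $0\ls F\in W^{1,2}(\Omega)$ satisfies $F-\tau\bD F\gs d_Y(w_1,w_2)$ and $(d_Y(\psi_1,\psi_2)-F)_+\in W^{1,2}_0(\Omega)$. Then $d_Y(v_1,v_2)\ls F$ a.e.
\end{lemma}

\begin{proof}
Let $g=d_Y(v_1,v_2)$, $g_0=d_Y(w_1,w_2)$ and $\phi=\frac12(g-F)_+$. By the triangle inequality and domination, $\phi\in W^{1,2}_0(\Omega)$. By \eqref{quad} with $b'=0$,
$$\sum_i\big(d_Y^2(\tilde v_i,w_i)-d_Y^2(v_i,w_i)\big)\ls2\phi(g_0-g)+2\phi^2.$$
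The minimality of the $v_i$ and Lemma \ref{pull} give
$$0\ls\int\Big(-\ip{\nabla g}{\nabla\phi}+|\nabla\phi|^2+\frac{\phi(g_0-g)+\phi^2}\tau\Big)\dm.$$
By assumption, $\int\phi g_0\ls\int\phi F+\tau\int\ip{\nabla F}{\nabla\phi}$. Since $g-F=2\phi$ on $\{\phi>0\}$, we obtain $0\ls-\int(|\nabla\phi|^2+\phi^2/\tau)\dm$. Hence $\phi=0$.
\end{proof}

\begin{proposition}\label{comp}
Let $h$ be the harmonic map with data $\psi$. The following hold a.e.
\begin{itemize}
\item[(a)] Two flows with boundary data $\psi$ satisfy $d_Y(u(t),u'(t))\ls H^\Omega_t\,d_Y(u_0,u_0')$.
\item[(b)] If $P\in Y$, $F\in W^{1,2}(\Omega)$, $\bD F\ls0$ and $d_Y(\psi,P)\ls F$, then $d_Y(h,P)\ls F$.
\item[(c)] If $\psi$ has tension at most $G$, then $d_Y(h,\psi)\ls G\int_0^\infty H^\Omega_t1\,\dd t$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Apply Lemma \ref{resolvent} with $F=(1-\tau\Delta_\Omega)^{-1}d_Y(w_1,w_2)$. Iterate $k$ times with $\tau=t/k$, and let $k\to\infty$.

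(b) Iterate Lemma \ref{resolvent} with $\psi_2=w_2\equiv P$. The flow starting at $\psi$ then satisfies $d_Y(u(t),P)\ls F$ for all $t$. By (a), it converges to $h$ in $L^2$.

(c) The right side is the solution $F\in W_0^{1,2}(\Omega)$ of $-\Delta_\Omega F=G$. Apply Lemma \ref{pull} to $\psi$ and $h$ with $\phi=\frac12(g-F)_+$. By \eqref{tension} and the minimality of $h$,
$$0\ls\int\big(G\phi-\ip{\nabla g}{\nabla\phi}+|\nabla\phi|^2\big)\dm=-\int|\nabla\phi|^2\dm.$$
So $\phi=0$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{general}}\label{s6}

\begin{proof}[Proof of Theorem \ref{general}]
Constants may now depend on $t_0$. Write $r=d(x,x_0)$ and $\Gamma=\Gamma_{x_0}$. Steps 1 and 2 give estimates a.e.\ in $x$. They hold everywhere for the continuous representative found in Step 3.

\emph{Step 1: the boundary estimate.} Put $s_j=2^{-j}D$ and, with $W_s$ from Lemma \ref{barrier},
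$$F_J=\omega(s_J)+\sum_{j=0}^{J-1}\big(\omega(s_j)-\omega(s_{j+1})\big)W_{s_{j+1}}.$$
Then $\bD F_J\ls0$ and $F_J\gs\omega(d_{x_0})\gs d_Y(\psi,\psi(x_0))$. Also $\Gamma(r,s_{j+1})\ls2\Gamma(r,s)$ for $s\in[s_{j+1},s_j]$. Proposition \ref{comp}(b), with $J\to\infty$, gives
$$d_Y(h(x),\psi(x_0))\ls C\int_0^D\Gamma(r,s)\,\dd\omega(s).$$
In particular $d_Y(h,\psi)\ls C\omega(D)$, so $(\fint_\Omega d_Y^2(u_0,h))^{1/2}\ls CA$. By Proposition \ref{comp}(a) and \eqref{smooth},
\begin{equation}\label{uh}
d_Y(u(x,t),h(x))\ls CA\,\Gamma(r,D)\qquad(t\gs t_0).
\end{equation}
This proves \eqref{g1}.

\emph{Step 2: the time estimate.} Let $t\gs t_0$. Apply Proposition \ref{comp}(a) to the flows starting at $u(t_0/2+\varepsilon)$ and $u(t_0/2)$. Then \eqref{speed} and \eqref{smooth} give $d_Y(u(x,t+\varepsilon),u(x,t))\ls CA\,\Gamma(r,D)\,\varepsilon$, which is \eqref{g2}. With $G=CA$, it follows that
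$$d_Y^2(u(t),w)-d_Y^2(u(t+\varepsilon),w)\ls2G\varepsilon\,d_Y(u(t),w).$$
Insert this in \eqref{evi} and let $\varepsilon\to0$. By lower semicontinuity, $v=u(t)$ has tension at most $G$.

\emph{Step 3: the gradient estimate.} Let $o\in\Omega$, $R=\delta(o)/20$, and $B=B_\rho(x)$ with $x\in B_R(o)$, $\rho\ls R$. Let $h_B$ be the harmonic replacement of $v$ on $B$, and $g=d_Y(v,h_B)$. Lemma \ref{pull} on $B$ with $\phi=g/2$ gives $\int_B|\nabla g|^2\ls4\mathcal G(B)$. Use \eqref{tension} with $w=h_B$ on $B$ and $w=v$ elsewhere, and then the Poincar\'e inequality on $W^{1,2}_0(B)$:
$$\mathcal G(B)\ls G\int_Bg\,\dm\ls CG\rho\,\meas(B)^{1/2}\mathcal G(B)^{1/2}.$$
Hence $\mathcal P\ls CGR$ in Lemma \ref{hw}.

The function $\omega^*$ is non-decreasing, $\omega^*(r)/r$ is non-increasing, and $\omega^*(r)\gs Ar/D$ for $r\ls D$. By \eqref{g1} at a boundary point nearest to $o$, ${\rm osc}_{B_{2R}(o)}v\ls C\omega^*(\delta(o))$. So $v$ is Lipschitz on $B_{R/2}(o)$ with constant at most $C\omega^*(\delta(o))/\delta(o)$. Together with Step 2, this gives a locally Lipschitz representative of $u$ and the second estimate in \eqref{g3}.

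\emph{Step 4: the two-point estimate.} Let $\rho=d(x,y)$. If $\rho<\delta(x)/40$, Step 3 gives
$$d_Y(v(x),v(y))\ls C\rho\,\omega^*(\delta(x))/\delta(x)\ls C\omega^*(\rho).$$
Otherwise $x$ and $y$ are within $41\rho$ of a common boundary point, and \eqref{g1} gives the same bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) By Lemma \ref{cap}, $\Gamma_{x_0}(r,s)\to0$ as $r\to0$ for every $s>0$. So $\omega^*_{x_0}(r)\to0$ by dominated convergence.

In the remaining cases it suffices, by Theorem \ref{general}, to bound $\omega^*$. We use Corollary \ref{gamma} and \eqref{slope}, with $r\ls s$.

(2) Here $\Gamma_{x_0}(r,s)\ls C(r/s)^{\Lambda(c_0)}$ and we may take $\omega(s)=Ls^\alpha$. Integration gives the claim.

(3) The exterior ball condition is a special case by Lemma \ref{ball}. We have $\Gamma_{x_0}(r,s)\ls Cr/s$, and
$$\int_0^D\min\{1,r/s\}\,\dd\omega(s)=\frac{r\omega(D)}D+r\int_r^D\frac{\omega(s)}{s^2}\dd s.$$
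Now let $\psi$ be Lipschitz with bounded tension. By \eqref{surv}, \eqref{smooth} and the exponential decay of $H_t^\Omega1$ in $L^2$, we have $\int_0^\infty H^\Omega_t1(x)\,\dd t\ls Cd(x,x_0)$. Proposition \ref{comp}(c) and \eqref{uh} then give $d_Y(u(x,t),\psi(x_0))\ls Cd(x,x_0)$. Steps 3 and 4 now apply with $Cr$ in place of $\omega^*(r)$.

(4) Since $\int_0\ln^{-2}(1/\rho)\,\dd\rho/\rho<\infty$, we get $\Gamma_{x_0}(r,s)\ls C\frac rs\big(\ell(r)/\ell(s)\big)^{2a}$. Therefore
$$\omega^*(r)\ls Cr\,\ell(r)^{2a}\Big(1+\int_2^{\ell(r)}\tau^{-2a}\dd\tau\Big)\ls C\mu_a(r).\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{s7}

\subsection{The logarithmic threshold}
Let $g(y)=\pi a|y|/\ln(1/|y|)$, and let $\Omega=\{x+iy:\ x>-g(y)\}\cap B_R(0)$ with $R$ small. Near $0$ the function $g$ is even, $C^1$ and convex, and $g''$ is integrable and decreasing in $|y|$. Hence
$$g(y+s)+g(y-s)-2g(y)=\int g''(y+\tau)(s-|\tau|)_+\dd\tau\ls2g(s).$$
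In a disc of radius $r<R$ centered on the graph, the area between the graph and its tangent line is therefore at most $\int_0^r2g\ls\pi r^2a/\ln(1/r)$. At the other boundary points the complement contains a half-plane. So (V) holds with $\theta=\frac12-\frac a{\ln(1/r)}$ for small $r$.

Write $z=re^{i\varphi}$, $L=\ln(1/r)$ and $f={\rm Re}\,[zG(\ln(1/z))]$, where
$$G(L)=L\ \ (a<\tfrac12),\qquad G(L)=L\ln L\ \ (a=\tfrac12),\qquad G(L)=L^{2a}+L^{2a-1/2}\ \ (a>\tfrac12).$$
On the graph, $|\varphi|=\frac\pi2+\frac{\pi a}L+O(L^{-3})$. Taylor expansion of $G(L-i\varphi)$ gives there
$$f=\frac{\pi r}2\Big(G'(L)-\frac{2aG(L)}L+O\Big(\frac{G(L)}{L^2}\Big)\Big).$$
The expression in parentheses is bounded if $a\ls\frac12$, and negative for large $L$ if $a>\frac12$. So $f\ls C|z|$ on $\partial\Omega$. By the maximum principle, the harmonic function $h$ with data $C|z|$ satisfies $h\gs f$. Thus $h(r)\gs rG(L)$ on the positive axis, while $h(0)=0$. This proves (1).

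\subsection{The H\"older exponent}
Let $\mathcal C\subset\R^n$ be a cone with smooth connected cross-section. It carries a positive harmonic function $f$ that vanishes on $\partial\mathcal C$ and is homogeneous of some degree $\alpha(\mathcal C)$. Since $\Delta f-x\cdot\nabla f=-\alpha(\mathcal C)f$ and $f>0$,
\begin{equation}\label{ray}
\alpha(\mathcal C)\int g^2\dd\gamma_n\ls\int|\nabla g|^2\dd\gamma_n
\end{equation}
for every bounded Lipschitz $g$ vanishing outside $\mathcal C$. Here $\gamma_n$ is the standard Gaussian measure.

As in \cite{FH}, take circular cones $\mathcal C_n=\{x_1>b_n|x'|/\sqrt{n-1}\}$, with $b_n<0$ chosen so that $\gamma_n(\R^n\setminus\mathcal C_n)=c_0$. By the law of large numbers, $b_n\to\Phi^{-1}(c_0)$. Use $g=g_0(x_1-b_n|x'|/\sqrt{n-1})$ with $g_0\in C_c^\infty(0,\infty)$ in \eqref{ray}. This gives $\limsup_n\alpha(\mathcal C_n)\ls\Lambda(c_0)$.

The complement of $\mathcal C_n$ is a convex cone, so it contains its translate by any of its points. Hence $\Omega=\mathcal C_n\cap B_1$ satisfies (V) with $\theta=c_0$. On $\partial\Omega$, $f$ agrees with the Lipschitz function $\chi(|x|)f$, where $\chi$ is a cut-off equal to $0$ near $0$ and to $1$ near $1$. For large $n$, $f\notin C^\beta(\overline\Omega)$. This proves (2).

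\subsection{A collapsed counterexample}
Fix a large integer $q\gs3$, and then an odd integer $k$ that is large in terms of $q$. Let $X=[0,\infty)\times\R^q$ be the Grushin half-space with
$$\dd s^2=\dd x^2+x^{-2}|\dd y|^2,\qquad\meas=x^k\dd x\,\dd y.$$
Spaces of this type appear in \cite{PW,BT}. On $\{x>0\}$, the eigenvalues of the Bakry--\'Emery tensor ${\rm Ric}_N$ are
$$x^{-2}\Big(k-q-\frac{(k+q)^2}{N-q-1}\Big)\quad\text{and}\quad x^{-2}(k-1).$$
They are non-negative for large $N$. The map $x\mapsto\max\{x,\varepsilon\}$ shortens curves, so the sets $\{x\gs\varepsilon\}$ are geodesically convex and hence $RCD(0,N)$. Their limit $X$ is $RCD(0,N)$ by stability. Put
$$c^2=\frac{2q}{5k},\qquad\mathcal K=\{|y|\ls cx^2\},\qquad\Omega=\{cx^2<|y|<1\}.$$

\emph{Step 1: a harmonic function with slow decay.} With $s=x^2/2$, the Dirichlet energy of $X$ is a constant multiple of $\int(f_s^2+|\nabla_yf|^2)s^{(k+1)/2}\dd s\,\dd y$. This is the Euclidean energy of functions on $\R^{(k+3)/2}\times\R^q\ni(z,y)$ that depend on $z$ only through $s=|z|$. The set $X\setminus\mathcal K$ corresponds to the cone $\mathcal C=\{|y|>2c|z|\}$.

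The homogeneous harmonic function $f$ of $\mathcal C$ is rotationally invariant in $z$ and in $y$, by uniqueness. The subspace $\{z=0\}$ has zero capacity, so $f$ defines a harmonic function on $\Omega$. Its boundary data are $\chi(|y|)f$, which is Lipschitz for $d$.

Under the Gaussian measure, $|y|/\sqrt q$ concentrates at $1$ and $2c|z|/\sqrt q$ concentrates at $\sqrt{4/5}<0.9$. So $g=\min\{1,20(|y|-2c|z|)_+/\sqrt q\}$ equals $1$ with probability at least $\frac12$, and \eqref{ray} gives $\alpha(\mathcal C)\ls1600/q$. On $\{x=0\}$, $f$ is a multiple of $|y|^{\alpha(\mathcal C)}$, while the distance to the origin is a multiple of $|y|^{1/2}$. Thus $f\notin C^\beta(\overline\Omega)$ once $q>3200/\beta$.

\emph{Step 2: the shape of balls.} It remains to show $\vol\gs\frac12$. At a boundary point with $|y_0|=1$, the complement contains $\{y\cdot y_0\gs1\}$, which fills half of every ball by reflection symmetry. For points of $\partial\mathcal K$, we use rotations, the dilations $(x,y)\mapsto(tx,t^2y)$, and continuity at the vertex. It then suffices to prove
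\begin{equation}\label{half}
\meas(B\cap\mathcal K)\gs\tfrac12\meas(B)\qquad\text{for }B=B_r((1,ce_1)),\ r>0.
\end{equation}
Write $x=1+\xi$, $y=ce_1+v$ and $\bar x=1+r$. The slice of $B$ at $\xi$ is a ball $|v|<\rho(\xi)$. Since $x\mapsto1+|x-1|$ shortens curves, $\rho(\xi)\gs\rho(-\xi)$ for $\xi>0$. With $Q(x)=(1+x+x^2)/3$ and $\rho_0^2=r^2-\xi^2$, we have
\begin{equation}\label{sand}
Q(x)\rho_0^2\ls\rho^2\ls Q(\bar x)\rho_0^2.
\end{equation}
For the lower bound, use the path on $[0,1]$ with $x(t)=1+t\xi$ and $\dot y=x(t)^2v/Q(x)$. Its squared length is at most $\xi^2+|v|^2/Q(x)$. For the upper bound, a path on $[0,r]$ of speed at most $1$ has $x(t)\ls1+t$, so $|v|^2\ls\int x^2\int(1-\dot x^2)\ls rQ(\bar x)(r-\xi^2/r)$.

\emph{Step 3: small radii.} Let $r<1$. Since $x^4\gs1+4\xi$,
$$B\cap\mathcal K\supset B\cap\{v_1\ls2c\xi-\rho^2/2c\}.$$
Let $\varpi$ be the volume of the unit ball in $\R^{q-1}$. Integrating along lines parallel to $e_1$ gives $\meas(B\cap\mathcal K)-\frac12\meas(B)\gs I_+-I_-$, where
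$$I_+=\int_{-r}^r{\rm sgn}(\xi)\,m(\xi)\,x^k\dd\xi,\qquad I_-=\frac\varpi{2c}\int_{-r}^r\rho^{q+1}x^k\dd\xi,$$
and $m(\xi)=\int_{|v'|<\rho}\min\{2c|\xi|,\sqrt{\rho^2-|v'|^2}\}\,\dd v'$. For $\xi>0$ we have $m(\xi)\gs m(-\xi)$ and
$$m(\xi)\gs2c\xi\varpi\,(\rho_0^2-4c^2r^2)_+^{(q-1)/2}\gs2c\xi\varpi\big(\rho_0^{q-1}-2(q-1)c^2r^2\rho_0^{q-3}\big).$$
Put $M_j=\int_{-r}^r\rho_0^jx^{k-1}\dd\xi$. Integration by parts gives
$$\int_{-r}^r\xi\rho_0^{j-1}x^k\dd\xi=\frac{kM_{j+1}}{j+1},\qquad r^2M_{q-1}\ls(2+kr)M_{q+1}.$$
Using $I_+\gs\int_0^rm(\xi)\big((1+\xi)^k-(1-\xi)^k\big)\dd\xi$ and \eqref{sand}, we get
$$I_+\gs\frac{2ck\varpi}{q+1}\big(1-2(q+1)c^2(2+kr)\big)M_{q+1},\qquad I_-\ls\frac\varpi{2c}(1+r)^{q+2}M_{q+1}.$$
Now $4c^2k/(q+1)=8q/(5q+5)\gs\frac65$. Hence \eqref{half} holds for $r\ls r_0(q)$ and $k\gs k_0(q)$.

\emph{Step 4: the remaining radii.} Suppose that \eqref{half} fails for radii $r=r_k\gs r_0$ along a sequence $k\to\infty$. Substitute
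$$x=\bar x(1-\tau/k),\qquad v=\varsigma w,\qquad\varsigma^2=\frac{r\bar xQ(\bar x)}k=\frac{\bar x^4-\bar x}{3k}.$$
By \eqref{sand}, $\rho^2/\varsigma^2\ls2\tau$, and $\rho^2/\varsigma^2\to2\tau$ for fixed $\tau$. By dominated convergence, the normalized measure on $B$ converges to a multiple of $e^{-\tau}\chi_{\{|w|^2<2\tau\}}\dd\tau\,\dd w$. The $w$-marginal of this limit is $\gamma_q$.

The numbers $b=c/\varsigma$ are bounded, so we may assume that they converge to some $b_\infty$. The set $\mathcal K$ is $\{|be_1+w|^2\ls b^2x^4\}$. For fixed $\tau$,
$$b^2(x^4-1)=(1+o(1))\,b^2(\bar x^4-1)\gs(1+o(1))\tfrac65q.$$
Therefore
$$\liminf_{k\to\infty}\frac{\meas(B\cap\mathcal K)}{\meas(B)}\gs\gamma_q\big\{|b_\infty e_1+w|^2<b_\infty^2+\tfrac65q\big\}>\frac12.$$
The last inequality holds because the median of a non-central chi-square variable does not exceed its mean, here $b_\infty^2+q$ \cite{Sen}. This contradiction proves \eqref{half} for all large $k$, and completes the proof of (3). \qed

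\begin{thebibliography}{99}
\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.
\bibitem{AM} L. Ambrosio, A. Mondino, Gaussian-type isoperimetric inequalities in $RCD(K,\infty)$ probability spaces for positive $K$, Rend. Lincei Mat. Appl. 27 (2016).
\bibitem{BL} D. Bakry, M. Ledoux, L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator, Invent. Math. 123 (1996).
\bibitem{BB} A. Bj\"orn, J. Bj\"orn, \emph{Nonlinear potential theory on metric spaces}, EMS, 2011.
\bibitem{BT} S. Borza, K. Tashiro, Curvature-dimension condition of sub-Riemannian $\alpha$-Grushin half-spaces, arXiv:2409.11177.
\bibitem{CS} L. Caffarelli, S. Salsa, \emph{A geometric approach to free boundary problems}, AMS, 2005.
\bibitem{Che} J. Cheeger, Differentiability of Lipschitz functions on metric measure spaces, Geom. Funct. Anal. 9 (1999).
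\bibitem{DG} G. De Philippis, N. Gigli, Non-collapsed spaces with Ricci curvature bounded from below, J. \'Ec. polytech. Math. 5 (2018).
\bibitem{DM} N. De Ponti, A. Mondino, Sharp Cheeger--Buser type inequalities in $RCD(K,\infty)$ spaces, J. Geom. Anal. 31 (2021); arXiv:1902.03835.
\bibitem{Ehr} A. Ehrhard, In\'egalit\'es isop\'erim\'etriques et int\'egrales de Dirichlet gaussiennes, Ann. Sci. \'Ec. Norm. Sup\'er. 17 (1984).
\bibitem{FH} S. Friedland, W. K. Hayman, Eigenvalue inequalities for the Dirichlet problem on spheres and the growth of subharmonic functions, Comment. Math. Helv. 51 (1976).
\bibitem{Gig} N. Gigli, On the differential structure of metric measure spaces and applications, Mem. Amer. Math. Soc. 236 (2015).
\bibitem{GT} N. Gigli, A. Tyulenev, Korevaar--Schoen's energy on strongly rectifiable spaces, Calc. Var. Partial Differential Equations 60 (2021).
\bibitem{HW} B.-X. Han, Z. Wang, Lipschitz regularity of Sobolev maps from $RCD(K,N)$ spaces to $CAT(0)$ spaces, arXiv:2610.39644.
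\bibitem{HZZ} B.-X. Han, H.-C. Zhang, X.-P. Zhu, Lipschitz regularity of harmonic map heat flows from RCD spaces into $CAT(0)$ spaces, arXiv:2608.03442.
\bibitem{HS} G. Hile, A. Stanoyevitch, Gradient bounds for harmonic functions Lipschitz on the boundary, Appl. Anal. 73 (1999).
\bibitem{JLZ} R. Jiang, H. Li, H.-C. Zhang, Heat kernel bounds on metric measure spaces and some applications, Potential Anal. 44 (2016).
\bibitem{Jost} J. Jost, Nonlinear Dirichlet forms, in \emph{New directions in Dirichlet forms}, AMS/IP, 1998.
\bibitem{KS} N. Korevaar, R. Schoen, Sobolev spaces and harmonic maps for metric space targets, Comm. Anal. Geom. 1 (1993).
\bibitem{LZZ} Z.-Y. Liu, H.-C. Zhang, X.-P. Zhu, Boundary regularity of harmonic map heat flows from RCD spaces into $CAT(0)$ spaces, arXiv:2609.13652.
\bibitem{May} U. F. Mayer, Gradient flows on nonpositively curved metric spaces and harmonic maps, Comm. Anal. Geom. 6 (1998).
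\bibitem{PW} J. Pan, G. Wei, Examples of Ricci limit spaces with non-integer Hausdorff dimension, Geom. Funct. Anal. 32 (2022).
\bibitem{Sen} P. K. Sen, The mean-median-mode inequality and noncentral chi square distributions, Sankhy\=a Ser. A 51 (1989).
\bibitem{Stu} K.-T. Sturm, A semigroup approach to harmonic maps, Potential Anal. 23 (2005).
\bibitem{TL} C. Torres-Latorre, Boundary estimates for non-divergence equations in $C^1$ domains, arXiv:2410.15782.
\bibitem{War} S. E. Warschawski, On conformal mapping of infinite strips, Trans. Amer. Math. Soc. 51 (1942).
\bibitem{ZZ24} H.-C. Zhang, X.-P. Zhu, Boundary regularity of harmonic maps from $RCD(K,N)$-space to $CAT(0)$-space, arXiv:2402.19179.
\bibitem{ZZ25} H.-C. Zhang, X.-P. Zhu, Optimal boundary regularity of harmonic maps from $RCD(K,N)$-spaces to $CAT(0)$-spaces, arXiv:2505.02442.
\end{thebibliography}

\end{document}
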